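\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Path counting and switching decks of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley showed that a graph on $n$ vertices is determined by the graphs obtained by switching its $s$-element vertex sets, provided that a certain Krawtchouk polynomial has no even root. We prove reconstruction theorems that hold when such roots are present. Every graph of odd order is reconstructible for every $s$. For even order we treat all but a bounded number of values of $s$, including all $s\le n/C$, except when $s$ is odd and $4\mid n$; there we show that the problem is equivalent to Stanley's open case $s=1$. In particular we settle the cases $s=2,3$ missing from a 1992 theorem of Krasikov and Roditty. One tool is a projection whose entries count paths in the hypercube.
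\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Switching reconstruction is a relative of the Kelly--Ulam problem, introduced by Stanley \cite{Stanley}. All graphs here are finite and simple. To \emph{switch} a set $X$ of vertices is to exchange edges and non-edges between $X$ and its complement. For a graph $G$ on $n$ vertices and $1\le s\le n$, the \emph{$s$-deck} of $G$ is the multiset of isomorphism classes of the $\binom ns$ graphs obtained by switching an $s$-element set. We call $G$ \emph{$s$-reconstructible} if every graph on $n$ vertices with the same $s$-deck is isomorphic to $G$. The problem is to decide for which pairs $(n,s)$ every graph is $s$-reconstructible.

\begin{ex}
The $4$-cycle and the edgeless graph on four vertices have the same $1$-deck, four copies of the star $K_{1,3}$. Their $2$-decks differ, since only that of the $4$-cycle contains an edgeless graph.
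\end{ex}

The basic result involves the \emph{Krawtchouk polynomials} $K_s$, defined for fixed $n$ by
\begin{equation}\label{eq:kraw}
\sum_{s}K_s(k)z^s=(1-z)^k(1+z)^{n-k}.
\end{equation}
By an \emph{even root} of $K_s$ we mean an even integer $0\le k\le n$ with $K_s(k)=0$.

\begin{theorem}[Stanley \cite{Stanley}]\label{thm:stanley}
If $K_s$ has no even root, then every graph on $n$ vertices is $s$-reconstructible. In particular this holds when $s=1$ and $4\nmid n$.
\end{theorem}

Later work has gone in two directions. The first concerns $s=1$ and $4\mid n$, where reconstructibility is conjectured for $n>4$. It is known for special classes, such as disconnected graphs \cite{Krasikov88} and triangle-free graphs \cite{ER}, but the conjecture remains open (see \cite{CDS}). We do not resolve it here.

The second concerns $s\ge2$, and has centered on the integer roots of $K_s$, which are not known in general (see \cite{KL}). Its main result comes from finiteness theorems for Diophantine equations.

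\begin{theorem}[Krasikov and Roditty \cite{KR92}]\label{thm:KR}
For each $s\ge4$ there is an $N_s$ such that every graph on $n>N_s$ vertices is $s$-reconstructible, provided that $4\nmid n$ if $s$ is odd.
\end{theorem}

Some further cases, in which $K_s$ has one or two even roots far from $n/2$ or $s$ is close to $n/2$, are treated in \cite{Krasikov94,KR94}. The values $s=2,3$ cannot be reached through Theorem \ref{thm:stanley}. Writing $\lambda=n-2k$, we have
\begin{equation}\label{eq:K23}
K_2(k)=\tfrac12(\lambda^2-n),\qquad K_3(k)=\tfrac16\lambda(\lambda^2-3n+2),
\end{equation}
and each has an even root with $\lambda\neq0$ for infinitely many $n$, both odd and even.

We show that, with few exceptions, such roots do no harm. For odd order we solve the problem completely.

\begin{theorem}\label{thm:odd}
If $n$ is odd, then every graph on $n$ vertices is $s$-reconstructible for every $s$.
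\end{theorem}

For even order we prove the following.

\begin{theorem}\label{thm:even}
There is an absolute constant $C$ with the following property. For each even $n$ there is a set $\mathcal E_n$ of at most $C$ integers, all larger than $n/C$, such that for $1\le s\le n$ with $s\notin\mathcal E_n$:
\begin{itemize}
\item[(a)] if $s$ is even or $4\nmid n$, then every graph on $n$ vertices is $s$-reconstructible;
\item[(b)] if $s$ is odd and $4\mid n$, then two graphs on $n$ vertices have the same $s$-deck if and only if they have the same $1$-deck.
\end{itemize}
\end{theorem}

Thus Theorem \ref{thm:KR} holds for all $s$, with the linear bound $N_s=Cs$, and the case it excludes is equivalent to the case $s=1$. For the two values of $s$ that it omits, we give an explicit bound.

\begin{theorem}\label{thm:23}
Every graph on $n\ge 2\cdot10^7$ vertices is $2$-reconstructible, and is $3$-reconstructible if $4\nmid n$.
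\end{theorem}

One step of our argument (Proposition \ref{prop:profiles}) draws on the work of Gaetz and Venkataramana \cite{GV} on rank gaps in differential posets. They express a projection by counting paths, and use Gershgorin's theorem to show that a well-chosen principal submatrix has no eigenvalue $1$. We bound a principal submatrix on the hypercube, with a block form of Gershgorin's theorem. The blocks are defined using \emph{odd clusters} (see Section \ref{sec:clusters}).

\section{Decks, projections, and paths in the hypercube}\label{sec:proj}

Let $\Omega=\{\pm1\}^n$, with Hamming distance $d$. We give $\C^\Omega$ the inner product for which the point masses $\delta_x$ are orthonormal. Let $F_k$ be the span of the squarefree monomials of degree $k$ in $x_1,\dots,x_n$, so that $\C^\Omega$ is the orthogonal sum of $F_0,\dots,F_n$. Write $f_k$ for the component of $f$ in $F_k$, and call $k$ a \emph{level} of $f$ if $f_k\ne0$. Multiplication by $\chi=x_1\cdots x_n$ exchanges $F_k$ and $F_{n-k}$.

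Define $(A_sf)(x)=\sum_{d(x,y)=s}f(y)$, so that $A=A_1$ is the adjacency matrix of the hypercube. Then $A_s$ acts on $F_k$ as the scalar $K_s(k)$, and $A$ acts as $n-2k$. We use the standard identities \cite[Chapter 5]{MS}
\begin{gather}
K_s(n-k)=(-1)^sK_s(k),\qquad \tbinom nkK_s(k)=\tbinom nsK_k(s),\label{eq:sym}\\
(n-k)K_s(k+1)+kK_s(k-1)=(n-2s)K_s(k),\label{eq:rec-k}\\
(s+1)K_{s+1}(k)+(n-s+1)K_{s-1}(k)=(n-2k)K_s(k).\label{eq:rec-s}
\end{gather}

Fix a graph $G$ on $\{1,\dots,n\}$. Its \emph{Seidel matrix} $S$ has zero diagonal, entries $-1$ at edges, and entries $+1$ at non-edges. For $x\in\Omega$, switching the set $\{v:x_v=-1\}$ gives the graph $G^x$ with Seidel matrix $\diag(x)S\diag(x)$. Let $\Gamma$ be the group of signed permutation matrices that commute with $S$. It contains $-I$ and acts on $\Omega$ by isometries. A permutation matrix $P$ is an isomorphism $G^x\to G^y$ exactly when $\diag(y)P\diag(x)\in\Gamma$. Hence $G^x\cong G^y$ if and only if $y\in\Gamma x$.

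A graph with the same $s$-deck as $G$ is isomorphic to some $G^y$. We attach to it the \emph{difference function}
\begin{equation}\label{eq:f}
f=\sum_{\gamma\in\Gamma}(\delta_{\gamma\one}-\delta_{\gamma y}),
\end{equation}
where $\one=(1,\dots,1)$. The following is a form of the argument for Theorem \ref{thm:stanley}.

\begin{prop}[Stanley \cite{Stanley}]\label{prop:deck}
Let $f$ be given by \eqref{eq:f}. Then:
\begin{itemize}
\item[(a)] $f=0$ if and only if $G\cong G^y$;
\item[(b)] $G$ and $G^y$ have the same $s$-deck if and only if every level of $f$ is an even root of $K_s$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is clear. For $z\in\Omega$, the number of $\gamma\in\Gamma$ with $d(\gamma y,z)=s$ equals the order of the stabilizer of $z$ times the multiplicity of $G^z$ in the $s$-deck of $G^y$. So the decks agree if and only if $A_sf=0$. All levels of $f$ are even because $f(-x)=f(x)$.
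\end{proof}

The difference function is supported on only two orbits of $\Gamma$. We will play this against the restrictions on its levels, using the following projection. Put
\[
R=e^{-i\pi n/4}\exp(i\pi A/4),\qquad (Jf)(x)=f(-x).
\]

\begin{prop}\label{prop:projection}
For even $k$ let $M^{(k)}=\frac14\big(I+J+i^k(R+R^*)\big)$. Then:
\begin{itemize}
\item[(a)] $M^{(k)}$ is the orthogonal projection onto $\bigoplus_{j\equiv k\ (\mathrm{mod}\ 4)}F_j$.
\item[(b)] $R$ is unitary. If $w_\ell(x,y)$ is the number of paths of length $\ell$ from $x$ to $y$ in the hypercube, with repeated vertices allowed, then
\[
R(x,y)=e^{-i\pi n/4}\sum_{\ell\ge0}\frac{(i\pi/4)^\ell}{\ell!}\,w_\ell(x,y)=\frac{i^{\,d(x,y)}}{(1+i)^n}.
\]
\end{itemize}
\end{prop}

\begin{proof}
On $F_j$ the operator $R$ is the scalar $(-i)^j$ and $J$ is $(-1)^j$. So $R$ is unitary and $M^{(k)}=\frac14\sum_{a=0}^3(i^kR)^a$, which gives (a). The first formula in (b) is the exponential series. For the second, write $A=\sum_v\sigma_v$, where $\sigma_v$ flips the coordinate $x_v$. The $\sigma_v$ are commuting involutions, so $\exp(i\pi A/4)=\prod_v(I+i\sigma_v)/\sqrt2$.
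\end{proof}

For a matrix $M$ indexed by $\Omega$ and a set $W\subseteq\Omega$, let $M_W$ be the corresponding principal submatrix. Norms of matrices are operator norms. The next lemma is the analogue of \cite[Lemma 2.4]{GV}.

\begin{lemma}\label{lem:submatrix}
If $\|R_W\|<1$ and $k$ is even, then no nonzero element of $F_k$ is supported on $W$.
\end{lemma}

\begin{proof}
Such an element would be an eigenvector of $M^{(k)}_W$ with eigenvalue $1$. But $\|M^{(k)}_W\|\le\frac12+\frac12\|R_W\|<1$.
\end{proof}

We also need the up and down operators of the Boolean lattice. Let $g\in\{0,\pm1\}^n$ have support $B$. Since $x_v^2=1$, multiplication by $\langle g,x\rangle$ is a sum $U_B+D_B$, where $U_B$ raises the degree of a monomial by one and $D_B$ lowers it by one. After the change of variables $x_v\mapsto g_vx_v$ for $v\in B$, the operator $U_B$ is the usual up operator on subsets of $B$. We use the following standard fact (see \cite{Proctor}).

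\begin{prop}\label{prop:strings}
Let $b=|B|$. The functions on $\{\pm1\}^B$ have a basis that is a disjoint union of strings
\[
u_j\mapsto u_{j+1}\mapsto\cdots\mapsto u_{b-j}\mapsto0
\]
under $U_B$, with $u_\ell$ homogeneous of degree $\ell$. In particular $U_B$ is injective in degrees less than $b/2$.
\end{prop}

\section{Graphs of odd order}\label{sec:odd}

In this section $n=2m+1$. The first proposition reflects Seidel's theorem that a switching class of odd order contains a unique graph with all degrees even \cite{Seidel}.

\begin{prop}\label{prop:euler}
There is a $g\in\Omega$ with $\gamma g=\pm g$ for all $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Let $g_v=\prod_{w\ne v}S_{vw}$. If $\gamma\in\Gamma$ sends each basis vector $e_v$ to $\varepsilon_ve_{\pi v}$, then $S_{\pi v,\pi w}=\varepsilon_v\varepsilon_wS_{vw}$. Since $n-1$ is even, $g_{\pi v}=\big(\prod_w\varepsilon_w\big)\varepsilon_vg_v$.
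\end{proof}

The next proposition says that the projection onto $F_m$ or $F_{m+1}$ has a nonsingular principal submatrix on every sphere.

\begin{prop}\label{prop:sphere}
Let $h$ be supported on $\{x:d(x,g)=a\}$. If $h_m=0$ or $h_{m+1}=0$, then $h=0$.
\end{prop}

\begin{proof}
The function $\chi$ is constant on the sphere, so $\chi h=\pm h$. Thus $h_k=0$ if and only if $h_{n-k}=0$, and so $h_m=h_{m+1}=0$. Also $\langle g,x\rangle=n-2a$ on the sphere. Writing multiplication by $\langle g,x\rangle$ as $U+D$, we get
\[
Uh_{k-1}+Dh_{k+1}=(n-2a)h_k.
\]
Taking $k=m,m-1,\dots,1$ in turn and using the injectivity of $U$ shows that $h_{m-1}=\dots=h_0=0$. The remaining components vanish by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Suppose that $G$ and $G^y$ have the same $s$-deck, and let $f$ be the difference function. Since
\begin{equation}\label{eq:central}
\sum_tK_t(m)z^t=(1-z^2)^m(1+z),
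\end{equation}
we have $K_s(m)\ne0$, and so $K_s(m+1)\neq0$ by \eqref{eq:sym}. Let $k^*$ be the even member of $\{m,m+1\}$. By Proposition \ref{prop:deck}, $f_{k^*}=0$.

By Proposition \ref{prop:euler}, $d(\cdot,g)$ takes values $a,n-a$ on $\Gamma\one$ and values $b,n-b$ on $\Gamma y$. We choose the notation so that $a$ and $b$ are even. Let $h$ agree with $f$ where $d(x,g)$ is even and vanish elsewhere. Then $f=h+Jh$, so $f_{k^*}=2h_{k^*}$. If $a=b$, then Proposition \ref{prop:sphere} gives $h=0$, and hence $G\cong G^y$. It remains to rule out $a\ne b$.

The function $x\mapsto K_k(d(x,g))=\sum_{|X|=k}\prod_{v\in X}g_vx_v$ lies in $F_k$. For even $k$, its inner product with $f$ is $|\Gamma|\,(K_k(a)-K_k(b))$. Therefore
\begin{equation}\label{eq:agree}
K_k(a)=K_k(b)\quad\text{whenever $k$ is even and }K_s(k)\ne0.
\end{equation}
By \eqref{eq:sym} and \eqref{eq:central}, for $0\le j\le m$ we have
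\[
K_m(2j)=K_{m+1}(2j)=(-1)^j\tbinom nm\rho_j,\qquad\text{where }\rho_j=\tbinom mj\big/\tbinom n{2j}.
\]
Here $\rho_{j+1}/\rho_j=(2j+1)/(2m+1-2j)$. So $\rho_j$ strictly decreases for $j\le(m+1)/2$, and $\rho_j=\rho_{m+1-j}$ for $1\le j\le m$. If $a\ne b$, then \eqref{eq:agree} for $k=k^*$ forces $a/2+b/2=m+1$ and $a/2\equiv b/2\pmod2$. Thus $m$ is odd.

Now $K_s(m-1)$ is the coefficient of $z^s$ in $(1-z^2)^{m-1}(1+z)^3$. With $j=\lfloor s/2\rfloor$, it equals, up to sign,
\[
\tbinom{m-1}{j}-3\tbinom{m-1}{j-1}\qquad\text{or}\qquad3\tbinom{m-1}{j}-\tbinom{m-1}{j-1}.
\]
These vanish only if $m=4j$ or $3m=4j$, which is impossible for odd $m$. So \eqref{eq:agree} also applies to $k=m-1$. By \eqref{eq:rec-s},
\[
(m+2)K_{m-1}(a)=(m-2a)K_m(a),
\]
and the same holds for $b$. Since $K_m(a)=K_m(b)\ne0$, we get $a=b$, a contradiction.
\end{proof}

\section{Odd clusters}\label{sec:clusters}

For even $n$ there may be no vector $g$ as in Proposition \ref{prop:euler}. We therefore use a family of partial sign vectors that $\Gamma$ is allowed to permute.

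A \emph{clustering} is a partition of the vertex set into \emph{clusters} $B$, together with a vector $g_B\in\{0,\pm1\}^n$ of support $B$ for each cluster, such that $\Gamma$ permutes the vectors $\pm g_B$. The partition into singletons is an example. A cluster is \emph{odd} if it has odd size. From now on we fix a clustering whose number $\kappa$ of odd clusters is as small as possible.

\begin{ex}
The edgeless graph of even order has a clustering with one cluster, so $\kappa=0$. For the pentagon with an isolated vertex, $\Gamma$ is the symmetry group of the icosahedron acting on its six diagonals. The only clustering is the one by singletons, so $\kappa=6$.
\end{ex}

Let $\R^\kappa$ have an orthonormal basis $e_B$ indexed by the odd clusters. The action of $\Gamma$ on the vectors $\pm g_B$ induces a group $\bar\Gamma$ of signed permutations of this basis. The \emph{profile} of $x\in\Omega$ is
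\[
\mu(x)=\sum_{B\text{ odd}}\langle g_B,x\rangle\,e_B .
\]
The profiles of the points in one orbit of $\Gamma$ form one orbit of $\bar\Gamma$.

We prove three facts about $\kappa$. The first is that an eigenfunction must have exponentially many profiles in its support. For the partition into singletons, the same proof gives the known lower bound $2^{n/2}$ on the size of the support (see \cite{SV}).

\begin{prop}\label{prop:profiles}
If $k$ is even and $0\ne h\in F_k$, then the points in the support of $h$ have at least $2^{\kappa/2}$ distinct profiles.
\end{prop}

\begin{proof}
By Proposition \ref{prop:projection}(b), $R$ is the tensor product over all clusters of the unitary matrices $R_B(x,y)=(1+i)^{-|B|}i^{\,d(x,y)}$, where $x,y\in\{\pm1\}^B$. These satisfy
\[
R_B(-x,y)=i^{|B|}(-1)^{d(x,y)}R_B(x,y).
\]
Let $B$ be odd, and let $Q_t$ be the projection onto functions supported where $\langle g_B,x\rangle=t$. Suppose that $\varphi=Q_{t'}\varphi$. For fixed $x$, the parity of $d(x,y)$ is constant as $y$ ranges over the support of $\varphi$. Hence $|R_B\varphi(-x)|=|R_B\varphi(x)|$, and so
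\[
\|Q_tR_B\varphi\|=\|Q_{-t}R_B\varphi\|.
\]
Only odd values of $t$ occur, so $t\ne-t$. Since $R_B$ is unitary, it follows that $\|Q_tR_BQ_{t'}\|\le2^{-1/2}$. Taking tensor products, each block of $R$ whose rows have one profile and whose columns have one profile has norm at most $2^{-\kappa/2}$.

Let $\Sigma$ be the set of profiles in the support of $h$, and let $W=\mu^{-1}(\Sigma)$. Then $R_W$ has $|\Sigma|$ blocks in each row and column, so the block Gershgorin estimate gives $\|R_W\|\le|\Sigma|\,2^{-\kappa/2}$. Lemma \ref{lem:submatrix} now shows that $|\Sigma|\ge2^{\kappa/2}$.
\end{proof}

The second fact is that an orbit has few profiles. The proof combines a measuring argument in the style of Chermak and Delgado \cite{CD} with the random distinguishing sets of Babai \cite{Babai}. All logarithms are to base $2$.

\begin{prop}\label{prop:small-group}
If $\kappa\ge1$, then $\log|\bar\Gamma|\le10\log^2(2\kappa)$.
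\end{prop}

\begin{proof}
For distinct odd clusters $B,B'$, the number $\langle g_B,Sg_{B'}\rangle$ is a sum of an odd number of signs, so it is nonzero. Let $T_{BB'}$ be its sign, and let $T_{BB}=1$. Then $T$ is a symmetric matrix with all entries $\pm1$, and it commutes with $\bar\Gamma$.

\emph{Step 1: a normal subgroup $N$ of $\bar\Gamma$ that fixes a nonzero vector is trivial.}
Call an orbit of $N$ on the odd clusters \emph{balanced} if, for $B$ in the orbit, no element of $N$ sends $e_B$ to $-e_B$. In that case the sum of the vectors in $Ne_B$ assigns a sign to each cluster of the orbit, and these signs are well defined up to a common factor $-1$. Merge the clusters in each balanced orbit, adding their vectors $g_B$ with these signs. Since $N$ is normal, the result is again a clustering. By the minimality of $\kappa$, every balanced orbit is a single cluster $B$, and then $N$ fixes $e_B$.

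If $N$ fixes a vector whose $B$-coordinate is nonzero, then the orbit of $B$ is balanced. So $N$ fixes some $e_B$, and hence fixes $Te_B$. The latter has no zero coordinate, so all orbits are balanced and $N$ is trivial.

\emph{Step 2: a weight on subgroups.}
For any $N\le\bar\Gamma$, let $P_N$ be the orthogonal projection onto its fixed space $\Fix N$. Define
\[
w(N)=\sum_B\|P_NTe_B\|^2=\tr(T^2P_N)=\sum_\theta\theta^2\dim(V_\theta\cap\Fix N),
\]
where $V_\theta$ is the $\theta$-eigenspace of $T$. The weight is invariant under conjugation, and the trivial group has weight $\kappa^2$. We have $\Fix\langle N,N'\rangle=\Fix N\cap\Fix N'$ and $\Fix(N\cap N')\supseteq\Fix N+\Fix N'$. Counting dimensions in each $V_\theta$ gives
\[
w(\langle N,N'\rangle)+w(N\cap N')\ge w(N)+w(N').
\]
The function $\log|N|$ satisfies the same inequality. So for any $\alpha>0$, the subgroups maximizing
\[
\Phi(N)=\log|N|+\alpha\,w(N)
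\]
are closed under intersection. The smallest maximizer is therefore normal in $\bar\Gamma$.

\emph{Step 3: a subgroup of small index and large weight.}
Call two vectors $e,e'\in\{\pm e_B\}$ \emph{far} if $Te$ and $Te'$ differ in more than $\kappa/4$ coordinates. Let $r=\lceil\log(2\kappa^2)/\log(4/3)\rceil$, and choose $r$ coordinates independently at random. For a given far pair, the probability that $Te$ and $Te'$ agree in all chosen coordinates is less than $(3/4)^r\le1/(2\kappa^2)$. There are fewer than $2\kappa^2$ pairs, so some choice distinguishes every far pair.

Let $N_0$ be the subgroup fixing $e_B$ for each chosen coordinate $B$. Its index is at most $2^\ell$, where $\ell=r\log(2\kappa)$. For $\gamma\in N_0$ and any odd cluster $B$, the vectors $Te_B$ and $T\gamma e_B=\gamma Te_B$ agree in the chosen coordinates. So $e_B$ and $\gamma e_B$ are not far, which means that $\langle\gamma Te_B,Te_B\rangle\ge\kappa/2$. Averaging over $\gamma$ gives $\|P_{N_0}Te_B\|^2\ge\kappa/2$, and thus $w(N_0)\ge\kappa^2/2$.

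Now take $\alpha=2(\ell+1)/\kappa^2$, so that $\Phi(N_0)>\log|\bar\Gamma|$. The smallest maximizer of $\Phi$ must then have positive weight, so it fixes a nonzero vector. By Steps 1 and 2 it is trivial. Hence
\[
\log|\bar\Gamma|<\Phi(1)=2\ell+2.
\]
Since $r\le5\log(2\kappa)-1$, this is at most $10\log^2(2\kappa)$.
\end{proof}

The third fact is that a gap in the levels can begin only near the middle, unless there are many odd clusters.

\begin{prop}\label{prop:gap}
Let $f$ be supported on the union of two orbits of $\Gamma$. If $k$ is a level of $f$ and none of $k+1,\dots,k+8$ is a level, then $n-2k\le\kappa+4$.
\end{prop}

\begin{proof}
Let $E=\sum_BU_B^2$, summed over all clusters. We first show that $E$ is injective on $F_j$ when $2j<n-\kappa$. Under $U_B^2$, each string in Proposition \ref{prop:strings} splits into at most two strings whose degrees increase in steps of two. The midpoint $c$ of the degrees in such a string is $|B|/2$ if $|B|$ is even, and $(|B|\pm1)/2$ if $|B|$ is odd. We may regard the string as an irreducible $\mathfrak{sl}_2$-module with raising operator $U_B^2$, in which degree $j$ has weight $j-c$.

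Then $\C^\Omega$ is a direct sum of tensor products of these modules, with one factor for each cluster, and $E$ is the raising operator. In each summand, degree $j$ has weight at most $j-(n-\kappa)/2$. A raising operator is injective on negative weights, which proves the claim.

The function $q(x)=\sum_B\langle g_B,x\rangle^2$ is $\Gamma$-invariant. If $c_1,c_2$ are its values on the two orbits, then
\[
(q-c_1)(q-c_2)f=0.
\]
Multiplication by $(q-c_1)(q-c_2)$ changes degrees by at most $4$, and the part that raises them by $4$ is $E^2$. Taking the component in $F_{k+4}$ therefore gives $E^2f_k=0$. So $E$ fails to be injective on $F_k$ or on $F_{k+2}$, and $2(k+2)\ge n-\kappa$.
\end{proof}

\section{Graphs of even order}\label{sec:even}

In this section $n$ is even. We begin by combining Propositions \ref{prop:profiles} and \ref{prop:small-group}.

\begin{lemma}\label{lem:main}
Let $f\neq0$ be supported on the union of two orbits of $\Gamma$. Suppose that $f$ has exactly $j$ levels, all of them even, and that $\kappa\ge1$. Then
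\[
\kappa/2\le1+10\log^2(2\kappa)+(j-1)\log(2\kappa+1).
\]
\end{lemma}

\begin{proof}
Let $k$ be a level of $f$. Since $A$ has distinct eigenvalues on distinct levels, $f_k=p(A)f$ for a polynomial $p$ of degree $j-1$. So $f_k$ is supported within distance $j-1$ of the two orbits. These orbits have at most $2|\bar\Gamma|$ profiles. A step in the hypercube either preserves the profile or changes one of its coordinates by $\pm2$. Thus the support of $f_k$ has at most $2|\bar\Gamma|(2\kappa+1)^{j-1}$ profiles. Now apply Propositions \ref{prop:profiles} and \ref{prop:small-group}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:23}]
By Theorem \ref{thm:odd} we may assume that $n$ is even. Suppose that the difference function $f$ of two graphs with the same $s$-deck is nonzero. If $s=3$, then $n/2$ is odd by hypothesis, so it is not a level of $f$. By \eqref{eq:K23}, in both cases the levels of $f$ lie in a set $\{k,n-k\}$ with $k$ even and $n-2k\ge\sqrt n$.

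Replacing $f$ by $\chi f$ if necessary, we may assume that $k$ is a level. Proposition \ref{prop:gap} gives $\kappa\ge\sqrt n-4>4000$. But the inequality of Lemma \ref{lem:main} with $j\le2$ fails for all $\kappa\ge4000$.
\end{proof}

For general $s$ we need two elementary facts about Krawtchouk polynomials. The first says that even roots are sparse.

\begin{lemma}\label{lem:sparse}
Let $1\le s\le n$.
\begin{itemize}
\item[(a)] For even $t\ge2$, there are at most $t-2$ values of $k$ such that $k$ and $k+t$ are both even roots of $K_s$.
\item[(b)] An interval of length $\ell\ge1$ contains at most $4\ell^{2/3}$ even roots of $K_s$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $K_s(0)\ne0$. If $n=2s$, then \eqref{eq:rec-k} shows that there are no even roots, so assume that $u=n-2s\ne0$. No two consecutive integers in $[0,n]$ are roots, since otherwise \eqref{eq:rec-k} would give $K_s(0)=0$.

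If $k$ and $k+t$ are roots, then $(K_s(k+1),\dots,K_s(k+t-1))$ is therefore a nonzero vector. By \eqref{eq:rec-k} it lies in the kernel of the tridiagonal matrix whose row $a$, for $k<a<k+t$, has entries $a,\,-u,\,n-a$. The determinant of this matrix is a sum over the matchings of a path with $t-1$ vertices. Each unmatched vertex contributes a factor $-u$, and each edge $\{a,a+1\}$ contributes $(a-n)(a+1)$. There are $t/2$ maximum matchings, each with $(t-2)/2$ edges. So the determinant is a polynomial in $k$ with leading term $-\frac{t}{2}u\,k^{t-2}$. This proves (a).

For (b), let $h=\lceil\ell^{1/3}\rceil$. By (a), at most $h(h-1)$ gaps between successive even roots have length at most $2h$. At most $\ell/(2h)$ longer gaps fit in the interval. So it contains at most $1+h(h-1)+\ell/(2h)\le4\ell^{2/3}$ even roots.
\end{proof}

The second says that roots close to $n/2$ are rare.

\begin{lemma}\label{lem:near}
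Let $\Lambda\ge4$, and let $k\ge0$ be an integer with $1\le\lambda=n-2k\le\Lambda$. Then $K_s(k)=0$ for fewer than $\lambda$ values of $s\in\{1,\dots,n\}$, and all of these exceed $n/\Lambda^2$.
\end{lemma}

\begin{proof}
Write $s=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $e=\lfloor(\lambda-\varepsilon)/2\rfloor$. Then $0\le j\le k+e$, and extracting a coefficient from $(1-z^2)^k(1+z)^\lambda$ gives
\begin{equation}\label{eq:alt}
(-1)^jK_s(k)=\sum_{a=0}^e(-1)^a\binom\lambda{2a+\varepsilon}\binom k{j-a}.
\end{equation}
After multiplication by $j!\,(k+e-j)!/k!$, the right side is a polynomial in $j$ of degree at most $e$, and it is nonzero at $j=0$. Summing over the two values of $\varepsilon$, there are at most $\lambda-1$ zeros.

Now suppose that $1\le s\le n/\Lambda^2$. Then $n\ge\Lambda^2$, so $k\ge3n/8$ and $j\le n/(2\Lambda^2)\le n/32$. The first term of \eqref{eq:alt} is nonzero. The ratio of each term to the preceding nonzero term has absolute value at most
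\[
\frac{\lambda^2}2\cdot\frac j{k-j+1}<1.
\]
So the alternating sum is nonzero.
\end{proof}

We can now show that only roots at bounded distance from $n/2$ matter.

\begin{theorem}\label{thm:window}
There is an absolute constant $\Lambda$ such that, if $G$ and $G^y$ have the same $s$-deck, then every level $k$ of their difference function satisfies $|n-2k|\le\Lambda$.
\end{theorem}

\begin{proof}
Assume that $f\ne0$, and let $\lambda$ be the largest value of $|n-2k|$ over its levels. The function $\chi f$ has the same support as $f$, and by \eqref{eq:sym} its levels are also even roots of $K_s$. So we may assume that the lowest level is $k_0=(n-\lambda)/2$.

Let $k$ be the lowest level such that none of $k+1,\dots,k+8$ is a level. The levels from $k_0$ to $k$ are even roots of $K_s$, and successive ones differ by at most $8$. By Lemma \ref{lem:sparse}(a), the differences $2,4,6,8$ occur at most $0,2,4,6$ times respectively. Hence $k\le k_0+80$, and Proposition \ref{prop:gap} gives
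\begin{equation}\label{eq:width}
\lambda\le\kappa+164.
\end{equation}
All levels lie in an interval of length $\lambda$, so by Lemma \ref{lem:sparse}(b) there are at most $4(\kappa+164)^{2/3}$ of them. If $\kappa\ge1$, Lemma \ref{lem:main} now gives
\[
\kappa/2\le1+10\log^2(2\kappa)+4(\kappa+164)^{2/3}\log(2\kappa+1).
\]
This bounds $\kappa$ by an absolute constant, and \eqref{eq:width} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Take an integer $\Lambda\ge4$ as in Theorem \ref{thm:window}, and let $C=\Lambda^2$. Let $\mathcal E_n$ be the set of $s\in\{1,\dots,n\}$ for which $K_s$ has an even root $k$ with $0<n-2k\le\Lambda$. By Lemma \ref{lem:near}, $\mathcal E_n$ has at most $C$ elements, all larger than $n/C$.

Let $s\notin\mathcal E_n$, and suppose that $G$ and $G^y$ have the same $s$-deck. By Theorem \ref{thm:window} and \eqref{eq:sym}, the only possible level of $f$ is $n/2$. Now $K_s(n/2)$ is the coefficient of $z^s$ in $(1-z^2)^{n/2}$. So $n/2$ is an even root of $K_s$ exactly when $4\mid n$ and $s$ is odd.

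In case (a) it follows that $f=0$, so $G\cong G^y$. In case (b), $n/2$ is an even root of $K_s$ and is the only root of $K_1$. Proposition \ref{prop:deck} then shows that the $s$-decks agree if and only if the $1$-decks do.
\end{proof}

\begin{remark}
The constants have not been optimized. For $s=2$, Theorems \ref{thm:stanley}, \ref{thm:odd} and \ref{thm:23} leave only the finitely many orders $n=16u^2<2\cdot10^7$. The set $\mathcal E_n$ in our proof need not be empty; for example $2\in\mathcal E_{16}$, since $K_2(6)=0$ when $n=16$. Our argument gives no information about the level $n/2$ itself, because Proposition \ref{prop:gap} places no lower bound on $\kappa$ there. Treating that level would require invariants finer than the sums $\langle g_B,x\rangle$.
\end{remark}

The results above suggest that the conjecture for $s=1$ extends to every $s$.

\begin{conj}
Every graph on $n>4$ vertices is $s$-reconstructible for all $1\le s\le n$.
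\end{conj}

\end{document}
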